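# Half-integral packing of constrained cycles: near-optimal bounds and a counterexample to the Huynh–Joos–Wollan conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unified half-integral Erdős–Pósa theorems of Huynh, Joos and Wollan and of Gollin, Hendrey, Kawarabayashi, Kwon and Oum hold with hitting sets of size k·polylog k. This is optimal up to the power of the logarithm, and it covers odd cycles and cycles of length ℓ mod m. We also disprove the conjecture of Huynh, Joos and Wollan that their theorem extends to any number of groups. It fails for six fixed solvable groups, in planar graphs, and even for fractional packings.

## 1. Introduction

A *labelling* λ of a graph assigns an element of a group Γ to each direction of each edge. The *value* of a walk is the product of its labels. The labelling is *oriented* if opposite directions get inverse labels. It is *unoriented* if they get equal labels and Γ is abelian. A family of subgraphs is *half-integral* if every vertex lies in at most two members.

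### Previous results

Erdős and Pósa [6] proved that every graph has k disjoint cycles or O(k log k) vertices meeting all cycles. For odd cycles no such duality holds. However, Reed [17] proved that there is a half-integral family of k odd cycles or a hitting set of size f(k). After extensions in [11, 13, 20], the two most general half-integral theorems are the following.

* Huynh, Joos and Wollan [10] treat oriented labellings by two arbitrary groups, and cycles that are non-trivial in both.
* Gollin, Hendrey, Kawarabayashi, Kwon and Oum [8] treat unoriented labellings by boundedly many abelian groups, and cycles that avoid boundedly many values in each.

Both proofs pack the cycles in a wall of order at least k, an approach that cannot give a subquadratic function. Near-linear bounds were known for several families with the integral property. These include long cycles [14], cycles through a prescribed set [16], and cycles of length 0 mod m [1, 2]. To my knowledge, no near-linear bound was known even in Reed's theorem.

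Huynh, Joos and Wollan conjectured that their theorem holds for any fixed number t of groups, with f independent of the groups. By [8], this is true for groups of exponent two. The general case was left open.

### New results

**Theorem 1.** *Consider either of the following settings.*

*(a) The labelling is unoriented, F ⊆ Γ is a union of at most t cosets of arbitrary subgroups, and a cycle is allowed if its value is not in F.*

*(b) The labelling is oriented, Γ = Γ₁×Γ₂ for arbitrary groups Γ₁ and Γ₂, and a cycle is allowed if its value is non-trivial in both coordinates.*

*Then for every k there is a half-integral family of k allowed cycles, or a set of at most ck(log 2k)^c vertices meeting all allowed cycles. The constant c depends only on t in (a) and is absolute in (b).*

Part (b) is the setting of [10]. Part (a) contains that of [8], by taking the product of the groups. It therefore covers odd cycles, cycles of length ℓ mod m, long cycles, cycles meeting several prescribed sets, and any fixed combination of these conditions.

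A lower bound of Ω(k log k) holds already for odd cycles. To see it, take n-vertex graphs of girth Ω(log n) and independence number at most n/3.

**Theorem 2.** *Let Γ₁ = Γ₂ = Γ₃ = Γ₄ = ℤ₂, Γ₅ = S₂ ≀ ℤ₂ and Γ₆ = S₃ ≀ ℤ. Call a cycle allowed if it is non-trivial in all six groups. For every q ≥ 1 there is a planar graph with an oriented labelling in which no q vertices meet all allowed cycles, but every fractional packing of allowed cycles has weight at most 9/2.*

Repeating a coordinate shows that the conjecture is false for every t ≥ 6.

One ingredient of Theorem 1 is of independent interest. For a normal subgroup Λ, a walk is *Λ-null* if its values in both directions lie in Λ. An *X-path* is a path with at least one edge that meets X exactly in its ends.

**Theorem 3.** *For every labelled graph G, vertex set X, normal subgroup Λ and integer m ≥ 1, there are m disjoint X-paths that are not Λ-null, or at most 770m vertices meeting all such paths.*

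For oriented labellings, Chudnovsky et al. [4] proved this with the bound 2m−2, and we use their theorem. For unoriented labellings, Theorem 3 improves Wollan's bound of 50m⁴ [21].

Section 2 proves Theorem 2, and Section 3 proves Theorem 3. Sections 4–6 split a graph that robustly satisfies certain algebraic conditions into almost linearly many half-integral pieces that still satisfy them. Section 7 finds one allowed cycle in each piece, so walls are needed only at constant size. Logarithms are binary.

## 2. The counterexample

Take the cylindrical grid with vertices (i,j), where 0 ≤ i ≤ 8q and 1 ≤ j ≤ 20q. Its rows (fixed i) are cycles and its columns are paths. Put letters on edges as follows.

* The letter a goes on (i,20q)→(i,1), for every i.
* The letter b goes on (i,3q)→(i,3q+1), for every i > 5q.
* To each edge of row 0 other than its a-edge, add two parallel edges, with letters s and z.

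Unlettered edges have trivial labels. The graph is planar. The b-edges are those crossed by a curve running from a certain face f to the bottom of the cylinder.

Let Γ₅ act on ℤ₂×{1,2} and Γ₆ on ℤ×{1,2,3}. The first coordinate indexes the *fibres*, and the *shift* adds 1 to it. The letters have the following values.

| | Γ₁ | Γ₂ | Γ₃ | Γ₄ | Γ₅ | Γ₆ |
|---|---|---|---|---|---|---|
| a | 0 | 1 | 0 | 0 | shift | shift |
| b | 0 | 0 | 1 | 0 | identity | (2 3) in fibre q |
| s | 0 | 0 | 0 | 1 | (1 2) in fibre 0 | (1 2) in fibre 0 |
| z | 1 | 1 | 1 | 1 | (1 2) in both fibres | identity |

**Every allowed cycle C uses at least 2q a-edges.** By the first four coordinates, C has an odd number of z-edges and an even number of each of a-, b- and s-edges. Hence C bounds a disc in the cylinder, and this disc does not contain f.

The universal cover of the cylinder is a strip, which the a-edges divide into *sheets* indexed by ℤ. Lift C to a cycle C̃ starting in sheet 0. It encloses no lift of f, so it has an even number of b-edges in each sheet.

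The cycle C̃ meets row 0 in at most two sheets, and these are consecutive. Otherwise C̃ would contain a path between two points of row 0 that are more than one period apart. That path would cross its own translate, whereas distinct lifts of C are disjoint.

The total number of s-edges is even. If each of two consecutive sheets contained an odd number of them, their contribution in Γ₅ would equal that of z, and C would be trivial in Γ₅. So C̃ also has an even number of s-edges in each sheet.

The Γ₆-value of C preserves every fibre. On fibre i it is the product, in order, of the transpositions from the s-edges in sheet −i and the b-edges in sheet q−i. If only one of these two kinds occurs, the product is trivial. Hence C̃ meets two sheets at distance q, and C uses at least 2q a-edges.

Every allowed cycle thus contains at least 2q of the 8q+1 vertices of column 1. A fractional packing has weight at most (8q+1)/2q ≤ 9/2.

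**No q vertices meet all allowed cycles.** Delete q vertices, and call a row or column *clean* if it loses none. We can find:

* 4q clean rows among rows 1,…,5q, and two clean rows below these;
* two clean columns among columns 1,…,3q, and 4q among columns 3q+1,…,8q;
* five consecutive clean columns j,…,j+4 with j > 8q.

Start four paths in row 0, in columns j, j+2, j+3, j+4, and number them 1 to 4 from left to right.

In one *turn*, choose four clean columns to the left of the current four. Path r descends to the (5−r)-th of the next four clean rows. It then runs to the right around the cylinder and stops in the r-th new column. The paths remain disjoint. Make q turns, ending with two paths in columns at most 3q and two in columns greater than 3q.

Extend paths 2 and 3 to the first clean row below row 5q, and join them across its b-edge. Join paths 1 and 4 in the same way in the second such row. In row 0, join paths 1 and 2 by an s-edge and a z-edge, and join paths 3 and 4 by an s-edge. The result is a cycle with word

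s z · a^q b a^{−q} · s · a^q b^{−1} a^{−q}.

In Γ₁,…,Γ₅ its value is that of z. In Γ₆ it acts on fibre 0 as ((1 2)(2 3))² ≠ 1. So it is allowed, and Theorem 2 follows. ∎

The same proof works with ℤ replaced by ℤ_{100q}. Thus no function works uniformly even over finite groups.

## 3. Non-null paths

From now on graphs are simple, apart from auxiliary multigraphs. This is arranged by subdividing edges and giving the new edges trivial labels. Labellings are arbitrary until Section 7.

*Shifting* by p: V → Γ replaces λ(u,v) by p(u)λ(u,v)p(v)⁻¹. It conjugates the values of closed walks.

A set U is *linked to* X if there are |U| disjoint paths from U to X. In any digraph, the sets linked to X are the independent sets of a matroid [15].

**Exchange rule.** Let P₁P₂P₃ be a non-null walk. Let Q₁ end where P₁ ends, and let Q₃ begin where P₃ begins. Then one of P₁P₂Q₃, Q₁P₂Q₃, Q₁P₂P₃ is non-null. Indeed,

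λ(P₁P₂P₃) = λ(P₁P₂Q₃) λ(Q₁P₂Q₃)⁻¹ λ(Q₁P₂P₃),

and the analogous identity holds in the reverse direction.

The *X-core* consists of X and all vertices v having three paths to X that pairwise share only v. After deleting the X-core, each remaining component has at most two neighbours. Otherwise one of its vertices would have a 3-fan to the X-core, and no two other vertices could separate it from X.

A *link* is a path with at least one edge that meets the X-core exactly in its ends. Links with different pairs of ends are internally disjoint. The *link graph* is the multigraph on the X-core with one edge for each link.

**Lemma 4.** *Suppose all X-paths are Λ-null. Then every closed walk that is a concatenation of paths with ends in the X-core has value in Λ.*

*Proof.* Work in Γ/Λ. Add three new vertices to X, and join all pairs in X by trivially labelled edges. The link graph is now 3-connected.

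Consider a cycle of length at least three in the link graph, with three disjoint paths joining it to X. Let α₁, α₂, α₃ be the values of the three arcs of the cycle, where arc i begins at path i. Let aᵢ and bᵢ be the values of path i towards and away from the cycle. Then a₁α₁α₂b₃ = 1 = a₂α₂b₃, so a₁α₁ = a₂. By cyclic symmetry, α₁α₂α₃ = 1.

The ends of any edge are also joined by two internally disjoint paths of length at least two. The three cycles of this theta graph are null. It follows that the two values of the edge are mutually inverse, and that parallel edges have equal values. So the link graph has an oriented labelling in which all cycles, and hence all closed walks, are null. ∎

### Proof of Theorem 3

Work in Γ/Λ. Call a path *irregular* if its two values are not mutually inverse. If an irregular path is cut in two, one part is irregular.

An *anchor* at a vertex u is one of the following:

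* the one-vertex path u, if u ∈ X;
* three disjoint paths starting at u and at two neighbours of u, together with the edges from u to those neighbours.

A *frame* is the union of an irregular path, its *spine*, and an anchor at each end of the spine. These three parts may overlap. The last vertices of the anchor paths are the *feet*. A *system* is a family of disjoint frames together with disjoint paths, called *legs*, from all feet to X. The legs must meet the frames only in their first vertices.

Apply Lemma 4 to a frame with its legs, and to the walk along the spine and back. It shows that this subgraph contains a non-null X-path. So we may assume that a largest system has j < m frames. Choose one that minimises first the total length of the spines and then the total length of the anchor paths. Let I be the vertex set of its frames.

**Step 1: at most 12j vertices separate I from X.** Suppose not. By matroid augmentation, we can reroute the legs and add one more leg, starting at a vertex w ∈ I that is neither first nor last on any anchor path.

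If w lies on an anchor path, cut that path at w. This contradicts minimality.

Otherwise w is internal to a spine. No single other vertex separates w from the feet within its frame, because one half of the spine avoids that vertex and leads to an anchor. So w has a 2-fan to the feet within the frame. Together with the one-vertex path w, this gives an anchor at w. Replacing the spine by an irregular half again contradicts minimality.

**Step 2: moving the separator outwards.** For a set U, let Z(U) be the minimum U–X separator closest to X. Put Z₀ = Z(I). Given Zᵢ, let Wᵢ be the set of vertices reachable from X in G−Zᵢ. Then Zᵢ+v is linked to X for every v ∈ Wᵢ, and each z ∈ Zᵢ∖X has a neighbour z⁺ ∈ Wᵢ. Put

Zᵢ₊₁ = Z(Zᵢ ∪ {z⁺ : z ∈ Zᵢ∖X}).

Let Z = Z₆ and W = W₆, so that |Z| ≤ 768j. Form a digraph D from G by replacing each edge with two arcs and deleting all arcs from W to Z.

*Claim. If U ⊆ W has size at most 6 and is linked to X in G[W], then Z₀∪U is linked to X in D.*

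Let r be the rank function for linking to X in D. Since Z is linked to X through W, sets disjoint from W have the same rank in D as in G. Put δᵢ = r(Zᵢ∪U) − |Zᵢ| ≥ 0.

Suppose δᵢ < |U| and i < 6. A minimum separator of Zᵢ∪U from X in D cannot contain all of Zᵢ, since U is linked to X avoiding Zᵢ. Let z ∈ Zᵢ lie outside this separator. Then z ∉ X, and the separator also separates z⁺ from X. Thus z⁺ is spanned by Zᵢ∪U and by Zᵢ₊₁, but not by Zᵢ. Since Zᵢ₊₁ spans Zᵢ, submodularity gives δᵢ₊₁ < δᵢ. So δ₀ < |U| would imply δ₆ < 0. This proves the claim.

**Step 3: G−Z has no irregular link.** Suppose it has one. Its ends have anchors in G[W] with feet in X. Let U be a minimum set separating the first vertices of these anchor paths from X in G[W]. Then U satisfies the hypothesis of the claim.

Cut the anchor paths at their first vertices in U. This gives a frame Φ with feet in U, and every path from Φ to X in G[W] meets U. Cut the old legs at their first vertices in Z₀.

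Now use the paths given by the claim to extend the old legs and to supply legs for Φ. After its first vertex, such a path lies in W₀, so it avoids the old frames and the cut legs. After its first vertex it also avoids U, and it never leaves W once it has entered W, so it avoids Φ. We obtain a system of j+1 frames, a contradiction.

The link graph of G−Z therefore has an oriented labelling. By [4], it has m disjoint non-null X-paths, or 2m−2 vertices meeting all of them. Either outcome transfers to G−Z. ∎

## 4. Havens and cost

A *haven* of order θ in H assigns to each vertex set Z with |Z| < θ a component β(Z) of H−Z, so that β(Z′) ⊆ β(Z) whenever Z ⊆ Z′. The graph H−Z inherits the haven S ↦ β(Z∪S).

A haven of a subgraph *induces* a haven of every supergraph. A subgraph *carries β to order θ′* if it has a haven of order θ′ that induces the restriction of β. Havens and tangles are equivalent up to a constant factor in the order. Below, the sets considered are always small compared with the order.

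The *rank* of a set U is ρ(U) = min{|Z| : U∩β(Z) = ∅}. We use the following standard consequences of Menger's theorem, submodularity and Tutte's decomposition (see [9, 18]).

**(H1)** The function ρ is the rank function of a matroid. Independent sets of equal size are linked to each other. An independent set has at most |Z| vertices outside β(Z).

**(H2)** Every set U has a *closure separation* (A,B). Here A is the matroid closure of U, the set S = A∩B is independent of size ρ(U), and B∖A = β(S). Every vertex of S has a neighbour in B∖A. If U is independent, it is linked to S within A.

**(H3)** In (H2), if U′ is linked to S within A and v ∈ B∖A, then U′+v is independent. Indeed, the paths extend through B to any independent set of size |S|+1 in B∖A.

**(H4)** Let θ ≥ 10. The *core* is the set of vertices v such that v ∈ β(S) whenever |S| ≤ 2 and v ∉ S. It is the vertex set of a 3-connected torso of H. In particular:

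* each component left by deleting the core has at most two neighbours;
* every β(Z) contains a core vertex;
* H contains a subdivision of a 3-connected graph whose branch vertices are the core vertices and which carries β to order θ/4.

The paths that replace the edges in a subdivision are called its *corridors*.

**Lemma 5.** *For every independent set I there is a path a y b, disjoint from I, such that I∪{a,y,b} is independent.*

*Proof.* Choose v with I+v independent, and link I+v to the separator of its closure. Let s be the end of the path from v, and let s′ be a neighbour of s outside the closure. By (H3), I+s+s′ is independent.

Link I+s+s′ to the separator of its own closure. The paths from s and s′, together with the edge ss′, form a path with both ends in that separator. Let y be one end, b its neighbour on this path, and a a neighbour of y outside the closure. Now apply (H3). ∎

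We call such paths *triples*, with *centre* y.

A *core walk* is a closed walk that is a concatenation of paths with ends in the core. We say H is *Λ-balanced* if all its core walks have values in Λ. Define cost_H(Λ) as the least |Z| such that H−Z is Λ-balanced or |Z| ≥ θ−10. Deleting vertices can only shrink the core, so

cost_H(Λ∩Λ′) ≤ cost_H(Λ) + cost_H(Λ′).  (1)

**Lemma 6.** *Suppose cost_H(Λ) > s and ρ(X) ≥ s+3. Then, after any shifting, no s vertices meet all X-paths that are not Λ-null. Hence there are ⌊s/770⌋ disjoint such paths.*

*Proof.* If |Z| ≤ s, then the core of H−Z lies in its X-core. Apply Lemma 4 and Theorem 3. ∎

Until the end of Section 6, **𝓑 is an intersection-closed family of normal subgroups with no chain of more than h members.** Implied constants may depend on h. A graph with a haven is *n-rich* for 𝓑 if the order exceeds n+10 and every Λ ∈ 𝓑 has cost greater than n.

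The next lemma lets us treat all members of 𝓑 in boundedly many steps.

**Lemma 7.** *Let 𝒞 be a nonempty set of nonnegative functions on 𝓑, each subadditive as in (1). Let L ≥ 1, κ = L+2 and m ≥ κ^{h(h+1)}. Suppose that whenever φ ∈ 𝒞, 1 ≤ s ≤ m and φ(Λ) ≤ s, there is an "improvement" φ′ ∈ 𝒞 with φ′(Λ) > s and φ′ ≥ φ−Ls everywhere. Then, from any starting function, at most h improvements give a function that exceeds m/κ^{h(h+1)} everywhere.*

*Proof.* Put sᵢ = m/κ^{hi}. In round i ≥ 1, stop if φ > sᵢ everywhere. Otherwise set s = sᵢ and choose Λ with φ(Λ) ≤ s.

While some Λ′ ⊉ Λ has φ(Λ′) ≤ (L+1)s, replace Λ by Λ∩Λ′ and s by κs. This happens fewer than h times, so it ends with a subgroup Λᵢ and with s ≤ sᵢ₋₁. Improve φ at Λᵢ with this value of s.

Afterwards, every subgroup on which the function is at most sᵢ strictly contains Λᵢ. Thus Λ₁ ⊊ Λ₂ ⊊ ⋯, and at most h rounds are completed. ∎

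## 5. Three constructions

### 5.1 One linkage for all subgroups

For a labelled multigraph J, let def(J,Λ) be the least number of vertices whose deletion leaves only closed walks with values in Λ. For a set 𝒫 of paths with ends in V(J), the multigraph J+𝒫 has one extra edge for each path, labelled by the two values of that path.

**Lemma 8.** *There is c = c(h) such that the following holds for L ≥ 1 and m ≥ (2L)^c. Let H be m-rich and let ρ(Y) ≥ m. Let J be a labelled multigraph on Y such that, after deleting any s vertices, all but at most Ls vertices of Y lie in one component. Then H has a set 𝒫 of disjoint Y-paths with def(J+𝒫,Λ) > m/(2L)^c for all Λ ∈ 𝓑.*

*Proof.* We apply Lemma 7 to the functions def(J+𝒫,·), with loss parameter 9L and with s ≤ m/(4000L).

Suppose a set Z of size at most s witnesses def(J+𝒫,Λ) ≤ s. Shift so that all edges of J−Z are Λ-null. By Lemma 6 there are M = ⌊2Ls⌋+1 disjoint non-null Y-paths. Choose these *new* paths with as few edges outside 𝒫 as possible.

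We claim that they meet at most 3M paths of 𝒫. The argument is a variant of the rerouting in [10]. At most 2M old paths have an end on a new path. Follow each other old path that is met, from one of its ends to its first vertex on a new path.

Suppose two of these segments reach the same new path. They cut it into P₁P₂P₃, and both P₁ and P₃ contain an edge outside 𝒫. The exchange rule then gives a better choice of new paths. This proves the claim.

Replace the old paths that are met by the new paths. Each value of def drops by at most 3M ≤ 9Ls. For any Z′ of size at most s, some new path has both ends in the large component of J−Z−Z′. Together with a null path in that component, it forms a closed walk with value outside Λ. So the new value at Λ exceeds s. ∎

### 5.2 Confining the non-null part

**Lemma 9.** *There is c = c(h) such that the following holds for m ≥ 1. Let G be cm-rich. Let K ⊆ G be a subdivision of a 3-connected graph that carries the haven to order cm, and suppose its corridors are Λ-null for all Λ ∈ 𝓑. Then there are a graph K⁺ with K ⊆ K⁺ ⊆ G, equipped with the haven induced from K, and a separation (A,B) of K⁺ with separator T₀, such that:*

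1. *K⁺ is m-rich.*
2. *T₀ is an independent set of O(m) branch vertices of K, and B∖A = β(T₀). Every edge of K⁺ with an end in B∖A belongs to K.*
3. *For each Λ ∈ 𝓑, no m vertices meet all T₀-paths of K⁺[A] that are not Λ-null.*

*Proof.* Put m₁ = 3^{h(h+1)}m and M = 2m₁+1. By Lemma 5, K has 800M disjoint triples whose union is independent. Let Y be the set of their centres.

*If |Z| ≤ m₁, then at most |Z| vertices of Y∖Z lie outside the core of K−Z.* Suppose q of them do. Each is cut off from the haven by Z and two further vertices, and then so is its whole triple. Hence 3q ≤ |Z|+2q. In particular, Y consists of branch vertices.

Fix Λ ∈ 𝓑. By Lemma 6, G has disjoint non-null paths P₁,…,P_M with ends in Y. Adding any such family to K makes the cost of Λ exceed m₁. Indeed, if |Z| ≤ m₁, then some Pᵢ avoids Z and has both ends in the core of K−Z. A null path of K−Z closes it to a core walk.

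Let Qᵢ be the shortest subpath of Pᵢ that contains all its edges outside K. Choose the family to minimise the total length of the Qᵢ.

*Claim. At most 7M vertices separate Y from ⋃Qᵢ in K.*

Suppose instead that K has 7M+1 disjoint paths from Y to ⋃Qᵢ, each stopped at its first vertex there. For each end of each Qᵢ, mark that end if it is a branch vertex, and otherwise mark both ends of its corridor. At least 3M+1 of the paths avoid all marks.

Extend Qᵢ along Pᵢ to the nearest branch vertices, obtaining Qᵢ⁺. The unmarked paths meet ⋃Qᵢ⁺ only in their last vertices, which are internal vertices of the Qᵢ. The remaining parts of the Pᵢ link the 2M ends of the Qᵢ⁺ to Y in the same manner.

By matroid augmentation, K has 3M+1 disjoint paths from Y that meet ⋃Qᵢ⁺ only in their last vertices. Of these, 2M end at the ends of the Qᵢ⁺, and M+1 end at internal vertices of the Qᵢ.

Use the first 2M to replace the end segments of the Pᵢ. The Pᵢ remain non-null, since paths of K between branch vertices are null. Two of the other M+1 paths end on the same Qᵢ. The exchange rule now shortens that Qᵢ, a contradiction. This proves the claim.

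By Lemma 7 with L = 1, adding at most h such families to K gives an m-rich graph K⁺. This is (1).

Let U consist of the vertices of all the paths Qᵢ used, together with all corridors whose interiors they meet. Take the union of the separators from the claim, and add the ends of every corridor whose interior it meets. This gives a set S of size O(m).

In K, the haven component of each individual separator contains a vertex of Y, so it avoids the corresponding paths Qᵢ. Hence the haven component of S in K avoids U, and it is also a component of K⁺−S. Thus ρ(U) = O(m) in K⁺.

Let (A,B) be the closure separation of U in K⁺. Suppose x ∈ T₀ is not a branch vertex of K. If x ∈ U, then all its neighbours lie in U, contrary to (H2). If x ∉ U, then x has degree two, with one neighbour in A∖B and one in B∖A. Replacing x by the latter neighbour enlarges the closure, which is impossible. This proves (2).

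For (3), let X be the set of branch vertices of K that lie in B. It has large rank by (H4). By (2), every X-path of K⁺ is a corridor of K or a T₀-path of K⁺[A]. Now apply Lemma 6. ∎

### 5.3 Routing an independent set through many clusters

A vertex set is *well-linked* if any two of its subsets of equal size are linked to each other. A well-linked set of size w defines a haven of order w/4, by choosing the component that contains all but at most |Z| of its vertices.

A *strong path-of-sets system* of width w is a sequence of disjoint connected subgraphs, called *clusters*, with the following structure.

* Each cluster has disjoint sets of w *left nails* and w *right nails*, and each set is well-linked in the cluster.
* Any set of left nails is linked in the cluster to any equally large set of right nails.
* The right nails of each cluster are joined to the left nails of the next by w paths. All these paths are disjoint, and their interiors avoid the clusters.

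Chekuri and Chuzhoy [3] proved that there is an absolute constant c such that every graph of treewidth k contains such a system of width w with ℓ clusters, provided k/(log k)^c ≥ cwℓ^c.

**Lemma 10.** *There is an absolute constant c such that the following holds for ℓ ≥ 1 and 0 < ε < 1. Let T be an independent set of size m for a haven β of H of order at least cm(ℓε⁻¹ log 2m)^c. Then there are disjoint subgraphs C₀,…,C_ℓ and, for all but εm vertices x ∈ T, disjoint paths Rₓ meeting T exactly in their first vertex x, such that:*

1. *C₀ avoids T and carries β to order 10m. Every Rₓ meets C₀, and the first vertices of these paths in C₀ form an independent set in C₀.*
2. *For each i ≥ 1, every Rₓ has a designated vertex in Cᵢ, and these vertices form a well-linked set in Cᵢ. On each Rₓ, the designated vertices occur in the order 1,…,ℓ or its reverse.*

*Proof.* Put w = 500m.

**Step 1: a system whose clusters carry β.** Take an independent set X whose size is a fixed fraction of the order. It is well-linked. Let H′ be a minimal minor of H in which the vertices of X remain distinct and well-linked. Then H′ has treewidth Ω(|X|).

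We claim that for every haven γ of H′, say of order θ, the component γ(Z) meets X whenever |Z| < θ/3. Suppose not. Choose a counterexample with |Z| minimum, and then with N = γ(Z) minimal. If Z were empty, we could delete N. So there is an edge uv with u ∈ Z and v ∈ N.

Contracting uv destroys well-linkedness. Hence H′ has a separation (C,D) with u,v ∈ C∩D and |C∩D| ≤ min(|C∩X|, |D∩X|).

Put A′ = N∪Z and B′ = V(H′)∖N. By well-linkedness, (D∪A′, C∩B′) has order at least |C∩D|. By submodularity, the separator Z₁ of (C∩A′, D∪B′) has size at most |Z|. Define Z₂ in the same way, with C and D exchanged.

The component γ(Z∪Z₁∪Z₂) lies in N∖D or in N∖C, say the former. Then γ(Z₁) ⊆ N−v, a contradiction. This proves the claim.

Take a system of width w in H′ with ⌈2/ε⌉(ℓ+3) clusters. By the claim, there are w/12 disjoint paths from X to the left nails of any cluster. Lift the system and these paths to H.

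If |Z| < w/40, then one of these paths avoids Z, starts in β(Z), and ends in the component chosen by the cluster's haven. So every cluster carries β to order w/40. All clusters also induce the same haven of this order in the union K₁ of the system, since any two are joined there by w disjoint paths.

**Step 2: entering the system.** Let H⁻ ⊆ H be a minimal graph containing K₁ and T in which T is independent for the haven induced from K₁. Let (A,B) be the closure separation of T in H⁻, with separator S.

Let e be an edge of H⁻ outside K₁. In H⁻−e, some set Z of size less than m cuts T off from the haven. Adding one end of e to Z cuts off T and both ends of e in H⁻. So both ends of e lie in A. Thus every edge with an end in B∖A belongs to K₁, and S ⊆ V(K₁).

**Step 3: routing.** Some block of ℓ+3 consecutive clusters, including the paths between them, contains at most εm/2 vertices of S. Call its clusters D, C′₀, C₁,…,C_ℓ, D′. Let S_L and S_R be the parts of S to the left and to the right of the block.

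Fix w disjoint *horizontal* paths from the right nails of D to the left nails of D′. All but 2m of them avoid A; call these *clean*. Put C₀ = C′₀−A. It carries β to order w/40−m ≥ 10m.

Any w/2 left nails in C₀ have rank at least m there, and so do any w/2 right nails. We can therefore choose |S_L| clean paths and |S_R| other clean paths with the following property. The left nails of the first family in C₀, together with the right nails of the second, form an independent set in C₀.

By (H1), S is linked to m left nails of D in B∖A. These paths lie in K₁. Stop those from S_L when they first reach D. Continue them within D to the first family of horizontal paths, and follow those as far as C_ℓ. Symmetrically, route S_R through D′ and backwards along the second family as far as C₀.

Discard the at most εm/2 paths that meet S in D or D′. The others avoid A after their first vertices. Prepend a linkage from T to S within A, and designate the left nails in C₁,…,C_ℓ. ∎

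## 6. The splitting theorem

**Theorem 11.** *For all h and R ≥ 2 there is c such that every n-rich graph with n ≥ c contains a half-integral family of at least n/(log n)^c subgraphs, each of which is R-rich with respect to some haven of its own.*

We use two facts about expanders. Here an *expander* is a multigraph on N vertices in which every set P of at most N/2 vertices has at least |P|/2 edges leaving it.

**The cut-matching game** [12]. Let N be even. In each round we choose a bisection of N vertices, and an adversary adds a perfect matching across it. We can force an expander within O(log² N) rounds. Its use for routing with congestion two goes back to [5].

**Pruning.** In an expander of maximum degree at most d, every set Z lies in a set Z⁺ of size at most 100d²|Z| whose deletion leaves nothing or leaves a graph of diameter O(d log N).

To see this, assume |Z| ≤ N/(100d²). Take a maximal set P, disjoint from Z and of size at most N/2, that sends at most |P|/4 edges outside P∪Z. Expansion gives |P| ≤ 4d|Z|. Put Z⁺ = P∪Z.

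Suppose a nonempty set Q, containing at most half of the remaining vertices, sends at most |Q|/4 edges to the other remaining vertices. Then |Q| ≥ N/4 by maximality, whereas |Q| ≤ 4d|Z⁺| ≤ N/5 by expansion. So no such Q exists, and ball growing bounds the diameter.

*Proof of Theorem 11.* Let G be n-rich with haven β, where n is large. Write "polylog" for (log n)^{O(1)}, with constants depending on h and R. Let L be a sufficiently large fixed power of log n.

**Step 1: a homogeneous subgraph.** Choose j maximum such that both of the following exist:

* a strictly descending chain of j+1 members of 𝓑∪{Γ}, from Γ to some Λ₀;
* a Λ₀-balanced subgraph that carries β to order n/L^j.

The value j = 0 is possible, and j ≤ h. By (H4), this subgraph contains a Λ₀-balanced subdivision K of a 3-connected graph that carries β to order n/(4L^j). Shift so that the corridors of K are Λ₀-null. Put m = ⌈n/L^{j+1}⌉.

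Every subgraph of K with a haven is Λ₀-balanced. So the maximality of j gives:

(∗) If Λ ∈ 𝓑 and Λ ⊉ Λ₀, then no subgraph of K that carries β to order m is Λ-balanced.

**Step 2: tripods.** Apply Lemma 9 to the family {Λ ∈ 𝓑 : Λ ⊇ Λ₀}, obtaining K⁺, (A,B) and T₀. Let K′ ⊆ K be K⁺[B] without the edges inside T₀. It carries β, with a loss of |T₀| in the order, and T₀ is independent in K′.

Use Lemma 5 to add m triples to T₀, obtaining an independent set T of size O(m) in K′. Let r = 2R+21, and let d = O(log² n) be enough rounds for the cut-matching game on at most n vertices. Apply Lemma 10 in K′ with ℓ = rd, losing at most m/10 vertices of T. The choice of L makes this possible.

Let Y be the set of centres whose three paths all survive. Drop one centre if necessary, so that |Y| is even. Then |Y| ≥ 4m/5. For y ∈ Y, its triple and the three corresponding paths form the *tripod* of y. We call these three paths its *arms*.

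The *tail* of a surviving vertex x ∈ T is the part of Rₓ up to its first vertex in C₀. Let G\* be the union of K⁺[A], C₀, and the tails of the vertices of Y and of the surviving vertices of T₀. Give G\* the haven induced from C₀.

*Claim. G\* is (m/4)-rich, and ρ(Y) ≥ m/4 in G\*.*

Let |Z| ≤ m/4. At most |Z| tails meet Z, and at most |Z| tails end outside the haven component. This gives the bound on ρ(Y).

Now let Λ ∈ 𝓑. If Λ ⊉ Λ₀, then C₀−Z is not Λ-balanced by (∗), so neither is G\*−Z.

Suppose Λ ⊇ Λ₀. After omitting at most |Z| of them, the ends of the tails form an independent set in C₀−Z. Let Z′ consist of Z∩A and those x ∈ T₀ whose tail is missing, meets Z, or has an omitted end. Then |Z′| ≤ 3|Z|+m/10 < m.

By Lemma 9(3), some non-null T₀-path of K⁺[A] avoids Z′. Extend it along its two tails, and then within C₀−Z to two distinct core vertices of C₀−Z. This is possible because the two tail ends are independent there. The extensions are paths of K between branch vertices, so they are null. A path of C₀−Z between the new ends is also null. Together these form a core walk of G\*−Z with value outside Λ. This proves the claim.

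**Step 3: expanders.** Divide C₁,…,C_ℓ into r *ranges* of d consecutive clusters. In each range, play the cut-matching game on the 3|Y| arms, using one cluster per round. By Lemma 10(2), each bisection can be answered by disjoint *matching paths* in that cluster. Thus each range gives an expander on the arms, of degree at most d.

In the first expander, identify the three arms of each tripod and delete loops. This gives an expander J on Y of degree at most 3d. Label each edge of J by the values of a path joining the two centres within the union of their tripods and the matching path.

By pruning and the claim, Lemma 8 applies. It gives a set 𝒫 of disjoint Y-paths of G\* such that

def(J+𝒫,Λ) ≥ n/polylog for all Λ ∈ 𝓑.  (2)

For Y′ ⊆ Y, let G⟨Y′⟩ be the union of the tripods of Y′, the matching paths between these tripods, and the paths of 𝒫 with both ends in Y′.

*Disjoint subsets of Y give a half-integral family of subgraphs.* A vertex v lies on at most one tripod, at most one matching path and at most one path of 𝒫. Suppose it lies on all three, the tripod being that of y. Then v lies in G\* but not in C₀, so it lies on the tail of y. That tail is a pendant path in G\*, so the path of 𝒫 through v ends at y. Thus only the subset containing y can use either the tripod or that path.

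**Step 4: cells.** A *cell* is a nonempty set of O(d log n) vertices of Y such that, for each Λ ∈ 𝓑, the subgraph of J+𝒫 it induces has a closed walk with value outside Λ.

Let Z ⊆ Y, and prune J to J−Z⁺. Suppose |Z⁺| is smaller than |Y| and than the bound in (2). We find a cell that avoids Z.

Take a breadth-first spanning tree of J−Z⁺. Temporarily shift so that its edges have trivial values in the direction away from the root. By (2), for each Λ ∈ 𝓑 some edge of (J+𝒫)−Z⁺ is not Λ-null. This edge and the tree paths from the root to its ends form a *witness* for Λ. A witness has O(d log n) vertices and contains a closed walk with value outside Λ.

Start with the root. If some member of 𝓑 contains the values of all closed walks of the current subgraph, then there is a least such member, and we add a witness for it. The least member increases strictly at each step. So after at most h steps we have a cell.

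Repeating this greedily gives n/polylog disjoint cells.

**Step 5: pieces.** We construct disjoint sets Y′ ⊆ Y of size polylog, one at a time. Let Z be the union of those already constructed. In each of the r expanders, delete the arms of Z and prune. At most 300rd²|Z| cells lose an arm.

As long as 2R+1 cells remain unaffected, choose that many. In each range, connect all their arms by short paths in the pruned expander. Let Y′ be the set of centres of all arms used. This can be repeated n/polylog times.

It remains to show that G⟨Y′⟩ is R-rich. For each range i, let Eᵢ be the union of the matching paths used in that range and the segments of the arms used there, between their first and last designated vertices in that range. Then Eᵢ is connected and meets every arm of the chosen cells. Every vertex lies in at most two of the Eᵢ.

A set of at most R+10 vertices therefore misses some Eᵢ and some arm of a chosen cell. All the Eᵢ and all such arms that it misses lie in one component. This defines a haven of order R+11.

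Now let Z″ be any set of at most R vertices of G⟨Y′⟩. By half-integrality, it misses G⟨Y″⟩ for one of the 2R+1 chosen cells Y″. Every y ∈ Y″ is in the core of G⟨Y′⟩−Z″, since two further vertices other than y miss one of its three arms. So the closed walks of the cell give core walks. Hence G⟨Y′⟩−Z″ is not Λ-balanced for any Λ ∈ 𝓑. ∎

## 7. From rich graphs to allowed cycles

**Lemma 12.** *In each setting of Theorem 1, there is an intersection-closed family 𝓑 of normal subgroups, with no chain of more than h members, such that:*

1. *a cycle whose value lies in a member of 𝓑 is not allowed;*
2. *every R-rich graph contains an allowed cycle.*

*Here h and R depend only on t in (a) and are absolute in (b).*

### Setting (b)

Let 𝓑 consist of the two coordinate kernels and the trivial group. Property (1) is clear.

In a rich graph, the block containing the core has, for each coordinate, a cycle that is non-null in that coordinate. Take a cycle C in this block that is non-null in Γ₁. If it is null in Γ₂, shift so that all its edges are null in Γ₂. By 2-connectivity, some V(C)-path is non-null in Γ₂.

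Both cycles formed by this path and an arc of C are non-null in Γ₂. They cannot both be null in Γ₁, so one of them is allowed. ∎

### Setting (a)

Write Γ additively. Call a set *closed* if it is an intersection of translates of F; this includes Γ. Write cl(V) for the least closed set containing V. Closure commutes with translation.

*Chains of closed sets have at most h = 2^t+1 members.* We use the standard rank argument for skew set-pair systems. Given X₀ ⊊ ⋯ ⊊ X_p, choose xₗ ∈ Xₗ∖Xₗ₋₁, and choose yₗ with Xₗ₋₁+yₗ ⊆ F and xₗ+yₗ ∉ F.

Write F = ⋃(fᵢ+Γᵢ). On the finitely many elements involved, choose real-valued functions ψᵢ that agree on two elements exactly when these are congruent modulo Γᵢ. The p×p matrix with entries

∏ᵢ (ψᵢ(xⱼ) − ψᵢ(fᵢ−yₗ))

is triangular with nonzero diagonal, and it has rank at most 2^t. So p ≤ 2^t.

Let 𝓑 be the family of closed subgroups contained in F. Property (1) is clear. For (2) we need the following fact.

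**Sumset fact.** *If V₁,…,V_p ⊆ Γ all contain 0, then cl(V₁+⋯+V_p) contains a closed subgroup that contains all but at most h−1 of the Vᵢ.*

Put Xᵢ = cl(V₁+⋯+Vᵢ) and Λ = {g : X_p+g ⊆ X_p}. This set is closed and lies in X_p. It is a subgroup, because the chain bound turns X_p+g ⊆ X_p into an equality.

For all but h−1 indices i we have Xᵢ = Xᵢ₋₁. For such an i and any g ∈ Vᵢ,

g+V₁+⋯+V_p ⊆ Xᵢ₋₁+Vᵢ+⋯+V_p ⊆ X_p.

Taking closures gives g ∈ Λ. This proves the fact.

The rest of the proof follows the wall-and-handles scheme of [8], at constant size. Let G be R-rich, and suppose it has no allowed cycle.

**A homogeneous wall.** Choose constants R ≫ r₀ ≫ r₁ ≫ ⋯ ≫ r_h ≫ m ≫ h. A haven of sufficiently large order is carried by a large wall and by its subwalls, each to an order proportional to its size [19]. Take such a wall of size r₀.

Choose j maximum such that some subwall W of size rⱼ is Λ₀-balanced, where Λ₀ ends a strictly descending chain of j+1 closed subgroups starting at Γ. Then j < h. No subwall of W of size rⱼ₊₁ is Λ-balanced for a closed subgroup Λ ⊉ Λ₀. Shift so that the corridors of W are Λ₀-null. This changes no cycle value.

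**Handles.** Apply Lemma 9 to W and 𝓑₀ = {Λ ∈ 𝓑 : Λ ⊇ Λ₀}. Since |T₀| = O(m), some full-width band W′ of rⱼ/O(m) consecutive rows of bricks avoids T₀, and hence avoids A. Let Y be the set of branch vertices of W in W′.

Apply Lemma 8 in K⁺, with J the trivially labelled complete graph on Y. We get disjoint Y-paths such that, for every Λ ∈ 𝓑₀, at least h of them are not Λ-null. Discard the Λ₀-null ones and call the rest *handles*.

Every handle meets T₀, so there are O(m) of them. By Lemma 9(2), they are internally disjoint from W′ and end on its top or bottom row. The two values of a handle agree modulo Λ₀, because closing it within W′ gives a cycle, whose value does not depend on direction. Let g₁,…,g_p be values of the handles.

**Switches.** In the upper half of W′, choose h disjoint subwalls W₁,…,W_h of size rⱼ₊₁+10. Place them side by side, in an interval of columns away from the ends of the handles. Join them in series along a row. Let Vᵢ be the set of values of the paths through Wᵢ from its entry to its exit, translated so that it contains 0.

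*Every closed subgroup Λ containing Vᵢ contains Λ₀.* Use the original unoriented labelling, and work modulo Λ. Take a brick of the central subwall of Wᵢ of size rⱼ₊₁. Any two of its branch vertices can be linked to the entry and the exit by paths that otherwise avoid the brick. So the two arcs between them have equal values.

For the three arcs between three branch vertices, this gives α₁ = α₂+α₃ and its two cyclic variants. Hence 2α₁ = 2α₂ = 2α₃ = α₁+α₂+α₃ = 0. So every corridor of the central subwall has a value of order at most two, and every brick has value zero. That subwall is therefore Λ-balanced, which forces Λ ⊇ Λ₀.

By the sumset fact, Λ₀ ⊆ cl(V₁+⋯+V_h).

**Cycles.** Fix a set I of handles, and regard the series of subwalls as one more handle. Extend all their ends along columns to the top and bottom rows of the lower half of W′. That half has many more rows than there are ends. So it realises every non-crossing pairing of the ends by disjoint paths.

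Some non-crossing pairing joins the handles into a single cycle. To find it, repeatedly pair two cyclically consecutive ends that belong to different handles, merging those two handles. Finally pair the last two ends.

Now vary the routes through W₁,…,W_h. No resulting cycle is allowed, so

g + Σ_{i∈I} gᵢ + V₁+⋯+V_h ⊆ F for some g ∈ Λ₀.

Taking closures gives Σ_{i∈I} gᵢ + Λ₀ ⊆ F, for every I.

Apply the sumset fact to the sets {0,gᵢ} together with h copies of Λ₀. It gives a closed subgroup Λ ⊆ F that contains Λ₀ and all but h−1 of the gᵢ. Then Λ ∈ 𝓑₀, contrary to the choice of the handles. ∎

## 8. Proof of Theorem 1

Let τ be the minimum size of a hitting set for the allowed cycles. Let ν be the maximum size of a half-integral family of distinct allowed cycles. We prove by induction on τ that, for a suitable constant c′ ≥ 1 and all τ ≥ 1,

τ ≤ ν (log 4τ)^{c′}.  (3)

This implies Theorem 1. The separator recursion is in the style of [2, 7].

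Taking c′ large handles all bounded values of τ. So assume τ is large, and put s = ⌊τ/log² τ⌋.

First suppose that some set Z with |Z| ≤ 4s leaves only components of hitting number at most 2τ/3. Their hitting numbers sum to at least τ−4s. By induction,

ν ≥ (τ−4s)/(log(8τ/3))^{c′} ≥ τ/(log 4τ)^{c′}.

Otherwise, for each such Z there is a unique component β(Z) of G−Z with hitting number greater than 2τ/3. This defines a haven of order 4s. We may assume ν < s, since otherwise (3) holds.

We claim that G is s-rich for the family 𝓑 of Lemma 12. Suppose G−Z is Λ-balanced, where |Z| ≤ s and Λ ∈ 𝓑. A cycle through two core vertices is a core walk. So each allowed cycle of G−Z contains at most one core vertex. It therefore lies in D∪N(D) for some component D left by deleting the core from G−Z, and |N(D)| ≤ 2 in G−Z.

Take a maximal family of disjoint allowed cycles of G−Z. It has fewer than s members. Add the corresponding sets N(D) to Z, obtaining a set Z′ of size at most 3s. The component β(Z′) contains a core vertex of G−Z, so it avoids all these components D. It is therefore disjoint from every cycle of the family. But it contains an allowed cycle, contrary to maximality. This proves the claim.

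By Theorem 11 and Lemma 12, G has a half-integral family of s/(log s)^c subgraphs, each containing an allowed cycle. Choose one such cycle in each. At least half of the chosen cycles are distinct. This gives (3) when c′ is large enough. ∎

## 9. Open problems

I do not know whether the bound in Theorem 1 can be improved to O(k log k). Theorem 2 refutes the conjecture as stated in [10], but it does not settle the restrictions to t ∈ {3,4,5}, to abelian groups, or to fixed finite groups.
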